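\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\title{The Possible Numbers of Rational Points \\ on Curves of Genus Three over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cE{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Lauter proved that over every finite field $\F_q$ there is a curve of genus $3$ whose number of points $N$ satisfies $|N-(q+1)|\ge 3m-3$, where $m=[2\sqrt q]$. We determine, for every $q$, the whole set of values of $|N-(q+1)|$. It contains all integers from $0$ to $3m-5$, and we decide each of the five remaining values. The absolute value cannot be dropped in general. For large odd $q$, however, every integer in the Serre-Weil interval at distance at least $q^{1/4+\varepsilon}$ from its ends is the number of points of a curve of genus $3$.
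\end{abstract}

\section{Introduction}

Weil's theorem, as sharpened by Serre, confines the number $N$ of rational points on a curve of genus $g$ over $\F_q$ to the interval
$$|N-(q+1)|\le gm,\qquad m=[2\sqrt q].$$
One would like to know which integers in this interval actually occur. For $g=1$ the answer is due to Deuring and Waterhouse \cite{Wat}. For $g=2$, Serre found the maximum \cite{Serre}, and Howe, Nart and Ritzenthaler found all possible zeta functions \cite{HNR}.

In genus $3$, a geometrically indecomposable principally polarized abelian variety is a Jacobian only up to a quadratic twist, and the twist changes the sign of $N-(q+1)$. Lauter \cite{Lauter} showed that for every $q$ the largest value of $|N-(q+1)|$ is at least $3m-3$. The exact largest value is recorded in \cite[Theorem 4.4.3]{Serre}; see also \cite[\S6]{AG}. The sign has been controlled over square fields and in some small characteristics (\cite{Ibu}, \cite{AT}, \cite{NR}, \cite{Mestre}), and it can be computed in examples \cite{Ritz}. For large $q$, equidistribution gives values of $N$ within $\varepsilon\sqrt q$ of any point of the interval \cite{BHLR}.

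Here we extend Lauter's theorem from the largest value of $|N-(q+1)|$ to all of its values, with no condition on $q$ (Theorem \ref{all}). The set of values can have gaps at $3m-2$, $3m-3$ and $3m-4$, which depend on the fractional part of $2\sqrt q$. The main tool is a classification, up to twist, of the ordinary zeta functions of genus $3$ under a condition on the eigenvalues of Frobenius (Theorem \ref{zeta}).

We then consider the sign. Over every odd square field other than $\F_9$ there is a value that occurs with one sign only (Theorem \ref{onesign}). On the other hand, for large odd $q$ every value up to $3m-q^{1/4+\varepsilon}$ occurs with both signs (Theorem \ref{bothsigns}). Closer to the ends we do not determine the sign in general. In particular, we do not prove that the maximum of $N$ is always within $3$ of the upper bound.

The existence proofs follow \cite{Lauter} in gluing polarized abelian varieties and applying the Torelli theorem. We use Deligne modules, with Howe's description of their polarizations, so that non-maximal orders and gluing along $p$-torsion need no separate treatment. Several cases of Theorem \ref{zeta} were known. The simple case follows from \cite{Howe}, and the cube of an elliptic curve is treated in \cite{Hoffmann} and \cite{Lauter}. Special cases with a double factor are in \cite{Lauter}, and Rybakov \cite{Ryb} gives criteria for an elliptic curve times a surface. Gluing along $3$-torsion by the matrix $\mat2112$ appears in \cite{Lauter} and corresponds to the curves studied in \cite{Mestre}. Theorem \ref{onesign} uses Galois descent, as in \cite{LauterJAG}. Theorem \ref{bothsigns} combines the classical bigonal construction (compare \cite{Barth}, \cite{RR}) with a class number estimate and the moment method of Davenport, Erd\H os and Karatsuba.

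The theorems are stated in Section 2. Section 3 collects the results we quote, and Section 4 contains the proofs.

\section{Statement of Results}

Let $q=p^e$ with $p$ prime. Curves are smooth, projective and absolutely irreducible. We write $N(C)$ for the number of $\F_q$-points of $C$, and put
$$a(C)=N(C)-(q+1),\quad m=[2\sqrt q],\quad \delta=2\sqrt q-m,\quad d=m^2-4q.$$
Let $\cE=\{-3,-4,-8,-11\}$.

\head{Definition } A curve or abelian variety has {\it type} $[x_1,\dots,x_g]$, or type $h=\prod(x-x_i)$, if its eigenvalues of Frobenius are the roots of $\prod(X^2+x_iX+q)$. For a curve, $a(C)=\sum x_i$. A monic $h\in\Z[x]$ is {\it ordinary} if its roots lie in the real interval $(-2\sqrt q,2\sqrt q)$ and $p\nmid h(0)$. A cubic $h$ is {\it realized} if some curve over $\F_q$ has type $[x_1,x_2,x_3]$ or $[-x_1,-x_2,-x_3]$.

\medskip
By Honda-Tate theory, the ordinary polynomials are the types of ordinary abelian varieties. The following condition says that all endomorphisms are defined over $\F_q$.
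\begin{center}
(H)\quad No quotient of two distinct eigenvalues is a root of unity.
\end{center}

\begin{thm}\label{zeta}
An ordinary cubic $h$ satisfying {\rm (H)} is realized if and only if it has none of the following forms:
\begin{enumerate}
\item[i.] $h_1h_2$, with $h_1,h_2\in\Z[x]$ monic and nonconstant, of resultant $\pm1$;
\item[ii.] $(x-t)^3$, with $t^2-4q\in\cE$;
\item[iii.] $(x-t)^2(x-s)$, with $(t^2-4q,|s-t|)=(-3,2)$, $(-3,4)$ or $(-11,2)$.
\end{enumerate}
\end{thm}

The main theorem involves three constants:
\begin{align*}
\delta_2&=2\cos(\pi/7)-1=0.801\ldots,\\
\delta_3&=2\cos(2\pi/9)-1=0.532\ldots,\\
\delta_4&=2\cos(2\pi/7)-1=0.246\ldots.
\end{align*}

\begin{thm}\label{all}
Let $q$ be any prime power and let $0\le k\le 3m$ be an integer. There is a curve $C$ of genus $3$ over $\F_q$ with
$$|N(C)-(q+1)|=3m-k$$
if and only if $(k,q)$ is not in the following list:
\begin{description}
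\item[$k=0$:] $q\in\{4,16\}$; or $d\in\cE$; or $q$ is not a square and $p\mid m$.
\item[$k=1$:] every $q$.
\item[$k=2$:] $d\in\{-3,-11\}$; or $p\mid m$ and $\delta<\delta_2$; or $p\mid m-2$ and $\delta<\sqrt3-1$.
\item[$k=3$:] $q=9$; or $p=2$, $m$ is odd, $\delta<\delta_3$ and $q\ne32$.
\item[$k=4$:] $p\mid m$, $\delta<\delta_4$, and $q$ is not $4$, $16$ or an odd square.
\end{description}
\end{thm}

\noindent{\bf Note 2.1} The lines $k=0$ and $k=1$ are known, and so are the first two exceptions for $k=2$. Over a prime field, every value from $0$ to $3m-3$ occurs. Gaps below the largest value occur, for example, at $(k,q)=(2,5^3)$, $(3,2^9)$ and $(4,2^{15})$.

\begin{thm}\label{onesign}
Let $q>9$ be an odd square. There is a curve of genus $3$ over $\F_q$ with $q+1+(3m-3)$ points, and there is none with $q+1-(3m-3)$ points.
\end{thm}

\begin{thm}\label{bothsigns}
For every $\varepsilon>0$ there is a $q_0$ such that, for odd $q>q_0$, every integer $N$ with
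$$|N-(q+1)|\le 3m-q^{1/4+\varepsilon}$$
is the number of rational points of a curve of genus $3$ over $\F_q$.
\end{thm}

\noindent{\bf Note 2.2} The proof uses the Brauer-Siegel theorem, and gives no value for $q_0$.

\section{Background}

\subsection{Polarized lattices}

Deligne \cite{Deligne} identifies ordinary abelian varieties over $\F_q$ with pairs $(T,F)$. Here $T$ is a free $\Z$-module of finite rank, $F$ is a semisimple endomorphism whose characteristic polynomial is an ordinary Weil polynomial, and $V=qF^{-1}$ preserves $T$. Extending the base field replaces $F$ by a power. The identification depends on a complex embedding of the Witt vectors of $\overline{\F}_q$. This embedding singles out a CM type $\Phi$ of $\Q[F]$, consisting of the maps to $\C$ under which $F$ is not a $p$-adic unit. Composing the embedding with an automorphism $\sigma$ of $\C$ replaces $\Phi$ by $\sigma\Phi$.

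By \cite[\S4]{Howe}, polarizations correspond to the integral alternating forms on $T$ that satisfy $\langle Fx,y\rangle=\langle x,Vy\rangle$ and are positive. Positivity means that $\langle x,\iota x\rangle>0$ for $x\ne0$, whenever $\phi(\iota)$ is a positive multiple of $i$ for all $\phi\in\Phi$. The polarization is principal when the form is unimodular. By a {\it lattice} we mean $(T,F)$ together with such a form. Sublattices and homomorphisms are understood to respect $F$ and $V$.

We write $T(n)$ for $T$ with its form multiplied by $n$, and $D(T)=T^\vee/T$, with its pairing into $\Q/\Z$. Suppose that an isomorphism $D(T_1)\to D(T_2)$ reverses the sign of the pairings. The inverse image of its graph in $T_1^\vee\oplus T_2^\vee$ is then a unimodular lattice in which $T_1$ and $T_2$ are saturated. We say that it is obtained by {\it gluing}. The same operation applies to abelian varieties that are not ordinary, provided the kernels of the polarizations have order prime to $p$ \cite[\S4.1.3]{Lauter}.

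A {\it plane} is a unimodular lattice of rank $2$, that is, an elliptic curve. A nonzero homomorphism $\phi$ of planes multiplies the forms by a positive integer $\deg\phi$, and we put $\deg 0=0$. A unimodular lattice of rank $6$ is decomposable if and only if it contains a plane.

A plane $T$ of type $t$ is a module over $R_t=\Z[F]/(F^2+tF+q)$. This is the order of discriminant $t^2-4q$ in a field that we call $K_t$. If $H$ is a positive definite hermitian $2\times2$ matrix over $R_t$, we let $T_H$ be the lattice $T^2$ with the form $\langle x,Hy\rangle$.

\subsection{Zeta functions}

\noindent{\bf Fact 3.1} (\cite{OU}, \cite[Appendix]{LauterJAG}) Let $A$ be a principally polarized abelian threefold over $\F_q$. If $A$ is geometrically indecomposable, then $A$ or its quadratic twist is the Jacobian of a curve over $\F_q$. Both are Jacobians only if the curve is hyperelliptic.

If $A$ is indecomposable over $\F_q$ but not geometrically, then Frobenius permutes three elliptic factors cyclically, so the type of $A$ has the form $x^3-3qx+c$. Such a polynomial fails (H), and its only possible multiple roots are $\pm\sqrt q$. To realize any other type it is therefore enough to find an $A$ that is indecomposable over $\F_q$.

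\head{Fact 3.2} (\cite[Theorem 2.4.1]{Serre}) The type of a curve is never a product of two nonconstant monic integer polynomials of resultant $\pm1$.

\head{Fact 3.3} (\cite[Theorem 3.1]{HL}) Let $q$ be a square. If $n>0$, $h_0$ is ordinary and nonconstant, and $h_0(m)$ is squarefree, then $(x-m)^nh_0$ is not realized.

\head{Fact 3.4} Newton polygons of abelian varieties have integral vertices. So if $x-t$ divides the type $h$ of an abelian threefold and $p\mid t$, then either $q\mid t^2$, or $h=(x-t)^3$ and $v_p(t)=e/3$.

If $q$ is not a square, then $q\mid t^2$ forces $t=0$, or $t^2=pq$ with $p\le3$. For non-square $q>3$, the only such $t$ in $[m-3,m]$ are $t=m-1$ for $q=8,27$, and $t=m-3$ for $q=32$.

\head{Fact 3.5} Let $s\ne t$ be types of ordinary elliptic curves. If $K_s=K_t$, then suitable eigenvalues of the two curves generate the same ideal, so (H) fails. A reducible ordinary cubic, or an ordinary quadratic, satisfies (H) unless two distinct roots satisfy
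$$x_1+x_2=0,\qquad x_1^2+x_2^2=4q,\qquad\text{or}\qquad x_1^2\pm x_1x_2+x_2^2=3q.$$
For integer roots, these equations express twisting by roots of unity of order $2$, $4$, $3$ or $6$. For an irreducible quadratic factor this is \cite[Theorem 6]{HZ}.

\medskip
Now let $C$ have genus $3$ and $|a(C)|=3m-k$. Change the signs of the $x_i$ if necessary so that $\sum x_i\ge0$, and put
$$G(u)=\prod\bigl(u-(m-x_i)\bigr)=u^3-ku^2+bu+c.$$
The roots of $G$ are at least $-\delta$. Conversely, we call a cubic $G$ realized if $-G(m-x)$ is. If its roots are in the correct range, this type is ordinary exactly when $p\nmid G(m)$.

\head{Fact 3.6} The lines $k=0$ and $k=1$ of Theorem \ref{all} hold (\cite[Theorem 4.4.3]{Serre}, \cite{LauterJAG}). If $k=2$, the list of types in \cite{LauterJAG} and Fact 3.2 show that $G$ is one of
$$u^2(u-2),\qquad u(u^2-2u-2),\qquad u^3-2u^2-u+1.$$
Their least roots are $0$, $1-\sqrt3$ and $-\delta_2$. The value $k=2$ does not occur if $d\in\{-3,-11\}$ \cite[Theorem 1]{Lauter}, or if $q=4$ \cite[Theorem 4.4.3]{Serre}.

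\section{Proofs of Theorems}

Some of the propositions below are stated without (H), since Theorem \ref{all} needs them in that form.

\subsection{Proof of Theorem \ref{zeta}}

Form i is excluded by Fact 3.2. We distinguish cases by the multiplicities of the roots.

\subsubsection{Distinct roots}

\begin{prop}\label{irred}
An irreducible ordinary cubic that is not of the form $x^3-3qx+c$ is realized.
\end{prop}
{\bf Proof:} A simple ordinary isogeny class of odd dimension contains a principally polarized variety \cite[Theorem 1.2]{Howe}. Apply Fact 3.1. $\square$

\medskip
If $h$ is ordinary with distinct roots, put $R^+=\Z[\beta]/(h(\beta))$ and $R=R^+[F]/(F^2+\beta F+q)$. Then $R=\Z[F,V]$, with $V=\bar F$.

\begin{lem}\label{cmtype}
Let $h$ be ordinary with distinct roots, and suppose that it satisfies {\rm (H)}. If $h$ is an irreducible quadratic or a reducible cubic, then $R$ is a unimodular lattice for a suitable choice of $\Phi$ and of the form.
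\end{lem}
{\bf Proof:} The ring $R$ is obtained from $\Z$ by two monogenic extensions. Its trace dual is therefore $\xi^{-1}R$, where $\xi=(F-V)h'(\beta)$; compare \cite[\S9]{Howe}. As $\bar\xi=-\xi$, the form $\Tr(x\bar y/\xi)$ is alternating and unimodular. It is positive for one CM type. So it is enough to show that the Galois group permutes the CM types of $R\otimes\Q$ transitively.

Suppose $h$ has three integer roots. The three imaginary quadratic fields are distinct by Fact 3.5. The compositum of two of them contains no third imaginary quadratic field, so the three are linearly disjoint. This gives transitivity.

Otherwise $R\otimes\Q$ has a quartic factor $K$. If $K$ were biquadratic, its CM type would be stable under an involution $\tau$ of $K$. Then $\tau(F)/F$ would be a unit with all complex absolute values $1$, contrary to (H). Hence the Galois closure of $K$ has a cyclic or dihedral group containing an element of order $4$. That element permutes the four CM types of $K$ transitively, and its square is complex conjugation. In particular the closure contains no imaginary quadratic field. It is thus linearly disjoint from the other factor, if there is one. $\square$

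\medskip
Let $h$ be a reducible cubic as in the lemma. If the lattice $R$ is decomposable, then the ring $R$ has a nontrivial idempotent. This idempotent is fixed by conjugation, so it lies in $R^+$, and $h$ has form i. Otherwise $h$ is realized, by Fact 3.1.

\subsubsection{A triple root}

Let $T,T'$ be planes. An isomorphism $T/nT\to T'/nT'$ multiplies the forms by a unit modulo $n$, which we call its {\it multiplier}. A plane of type $t$ is called {\it invertible} if it is an invertible $R_t$-module. In that case $T/nT\simeq R_t/nR_t$.

\begin{lem}\label{three}
Let $x-t$ be ordinary, with $t^2-4q\notin\cE$. There are invertible planes $T_1,T_2$ of type $t$ and an isomorphism $\psi:T_1/3T_1\to T_2/3T_2$ of multiplier $1$ that is not induced by an isomorphism $T_1\to T_2$.
\end{lem}
{\bf Proof:} If $t^2-4q\equiv0$ or $2\pmod 3$, then $R_t/3R_t$ has six or four elements of norm $1$, while $R_t$ has two units. Take $T_1=T_2=R_t$, and let $\psi$ be multiplication by an element of norm $1$ other than $\pm1$.

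If $t^2-4q\equiv1\pmod3$, then $R_t$ has an invertible ideal of norm $3$. This ideal is principal only for the discriminants $-8$ and $-11$. Let $T_2$ be this ideal and let $T_1=R_t$. The norm $(R_t/3R_t)^*\to\F_3^*$ is onto, so the multiplier can be made $1$. $\square$

\begin{prop}\label{cube}
Let $x-t$ be ordinary, with $t^2-4q\notin\cE$. Then $(x-t)^3$ is realized. Moreover, there is a lattice $P$ of type $(x-t)^2$ that contains no plane and has $D(P)\simeq R_t/2R_t$.
\end{prop}
{\bf Proof:} With $\psi$ as in Lemma \ref{three}, let
$$A=\tfrac13\bigl\{(y_0,y_1,y_2,y_3)\in T_1\times T_2^3:\ y_1+y_2+y_3=0,\ \ y_1\equiv y_2\equiv y_3\equiv\psi y_0 \bmod 3\bigr\},$$
with the form induced from $T_1(3)\oplus T_2^3$. It contains $T_1(3)\oplus(T_2)_H$ with index $9$, where $H=\mat2112$. The cosets are represented by the vectors $\frac13(y_0,y,y,-2y)$ with $y\equiv\psi y_0$. Two such vectors pair to $\frac13\langle y_0,y_0'\rangle+\frac23\langle y,y'\rangle$, an integer. So $A$ is integral, and comparing determinants shows that it is unimodular.

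Suppose $A$ contains a plane. Multiplying the inclusion by $3$ gives homomorphisms $\phi_0,\dots,\phi_3$ with
$$3\deg\phi_0+\sum_{i=1}^3\deg\phi_i=9,\qquad\sum_{i=1}^3\phi_i=0,\qquad \phi_i\equiv\psi\phi_0\bmod3\quad(i\ge1).$$
In particular, all four degrees are congruent modulo $3$. There are four cases.
\begin{itemize}
\item If $\phi_0=0$, at least two of the $\phi_i$ are nonzero multiples of $3$, and the total is at least $18$.
\item If $\deg\phi_0=1$, some $\phi_i$ with $i\ge1$ has degree $1$, and $\phi_i\phi_0^{-1}$ induces $\psi$.
\item If $\deg\phi_0=2$, the total is at least $12$.
\item If $\deg\phi_0=3$, the other $\phi_i$ vanish. Then $3$ divides $\phi_0$, so $9$ divides its degree.
\end{itemize}
Each case is contradictory, so $A$ is indecomposable and $(x-t)^3$ is realized.

Next let $P=\frac13\{(y_0,y_1)\in T_1\times T_2: y_1\equiv\psi y_0\bmod 3\}$, with the form induced from $T_1(3)\oplus T_2(6)$. It is integral, and $D(P)\simeq T_2/2T_2$. A plane in $P$ would give $3\deg\phi_0+6\deg\phi_1=9$ with $\phi_1\equiv\psi\phi_0$. The degrees would be $(1,1)$ or $(3,0)$, and both are impossible as before. $\square$

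\medskip
Form ii is excluded by Hoffmann's theorem \cite{Hoffmann}; see statement (7.1) of Serre's appendix to \cite{Lauter}.

\subsubsection{A double root}

\begin{lem}\label{TH}
Let $H=\mat{c}{\alpha}{\bar\alpha}{c'}$ have determinant $n$, with $1<c<n$ and $c$ prime to $n$. Then $T_H$ contains no plane, and $D(T_H)$ is $T/nT$ with the pairing $\frac cn\langle\ ,\ \rangle$.
\end{lem}
{\bf Proof:} A nonzero map $(\phi_1,\phi_2)$ from a plane to $T_H$ multiplies the forms by
$$\tfrac1c\bigl(\deg(c\phi_1+\alpha\phi_2)+n\deg\phi_2\bigr).$$
This is at least $n/c$ if $\phi_2\neq0$, and at least $c$ otherwise. So it exceeds $1$. For the second claim, $H$ is equivalent to ${\rm diag}(c,n/c)$ locally at the primes dividing $n$. $\square$

\begin{lem}\label{mult}
Let $(x-t)(x-s)$ be ordinary and let $n\mid s-t$. Suppose that $K_s\ne K_t$, or that $n=|s-t|=3$. Then every unit modulo $n$ is the multiplier of an isomorphism $T/nT\to T'/nT'$, for some planes $T,T'$ of types $t,s$.
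\end{lem}
{\bf Proof:} Since $R_t/nR_t=R_s/nR_s$, an isomorphism exists for invertible planes. Replacing $T$ by a sublattice of prime index $\ell\nmid n$, with its own unimodular form, multiplies the multiplier by $\ell$. Such a sublattice exists whenever $\ell$ splits in $K_t$. Modulo $n$, these primes fill out $(\Z/n\Z)^*$ unless $K_t\subset\Q(\zeta_n)$. In that case they fill out the subgroup of index $2$ that fixes $K_t$. The same applies to $T'$, and two different subgroups of index $2$ generate the whole group.

If $n=|s-t|=3$, then one of $s,t$ is even. The corresponding plane has a sublattice of index $2$, and $2$ generates $\F_3^*$. $\square$

\begin{prop}\label{double}
Let $x-t$ be ordinary and let $s\ne t$ be the type of an elliptic curve. Then $(x-t)^2(x-s)$ is realized in each of these cases:
\begin{enumerate}
\item[(a)] $t$ is even, $q$ is odd, and some elliptic curve of type $s$ has all of its $2$-torsion rational;
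\item[(b)] $p\nmid s$, $|s-t|=2$, and $t^2-4q\ne-3,-11$;
\item[(c)] $p\nmid s$ and $|s-t|=3$;
\item[(d)] $p\nmid s$, $K_s\ne K_t$, $|s-t|\ge4$, and $(t^2-4q,|s-t|)\ne(-3,4)$.
\end{enumerate}
\end{prop}
{\bf Proof:} In each case we glue a surface of type $(x-t)^2$ to an elliptic curve of type $s$ carrying $n>1$ times its principal polarization. Since $s\ne t$, an elliptic curve of degree $1$ in the result would lie in the surface. So it is enough that the surface contain no such curve.

(a) An elliptic curve $E$ of type $t$ has a rational point $Q$ of order $2$. Twice the product polarization of $E^2$ descends to $B=E^2/\langle(Q,Q)\rangle$. Its kernel there is
$$\{(y,z)\in E[2]^2: y-z\in\langle Q\rangle\}/\langle(Q,Q)\rangle,$$
which has order $4$ and trivial Galois action. So $B$ can be glued to the given curve with $n=2$.

Suppose $U\subset B$ is an elliptic curve of degree $1$. Twice the inclusion lifts to $(\phi_1,\phi_2):U\to E^2$ with $\deg\phi_1+\deg\phi_2=2$. This map sends $U[2]$ into $\langle(Q,Q)\rangle$, so neither $\phi_i$ is an isomorphism. Hence one of them is zero. The other then kills $U[2]$ and has degree $2$, which is impossible.

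(b) If $t^2-4q\notin\cE$, glue the lattice $P$ of Proposition \ref{cube} to $T'(2)$, where $T'$ is an invertible plane of type $s$. This works for every even $s-t$. If $t^2-4q=-4$ or $-8$, then $t$ is even, $q$ is odd, and $q+1+t\equiv2\pmod4$. Hence $4\mid q+1+s$, so $(F-1)/2$ is integral in $K_s$. The plane $\Z[(F-1)/2]$ is a curve as in (a).

(c), (d) If $|s-t|=4$ and $t^2-4q\notin\cE$, argue as in (b). In the other cases, choose $n\mid s-t$ and $H$ from this table:
$$\begin{array}{lll}
n\text{ an odd prime}: & H=\mat211{(n+1)/2}; &\\[4pt]
n=8: & H=\mat3113; &\\[4pt]
n=4,\ t^2-4q=-4,-8: & H=\mat3\alpha{\bar\alpha}2, & \alpha=1+i,\ \sqrt{-2};\\[4pt]
n=4,\ t^2-4q=-11: & H=\mat3\alpha{\bar\alpha}3, & \alpha=(3+\sqrt{-11})/2.
\end{array}$$
Lemma \ref{TH} applies to each of these. By Lemma \ref{mult} there is an isomorphism $T/nT\to T'/nT'$ of multiplier $-c$, and it glues $T_H$ to $T'(n)$. $\square$

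\medskip
Under (H) we have $K_s\ne K_t$, so it only remains to exclude form iii. An indecomposable unimodular lattice of that type is glued from its two eigenlattices $P$ and $T'(n)$, where $n>1$ divides $s-t$. The ring $R_t$ is principal, so $P=T_H$ with $\det H=n$ and $D(P)\simeq(\Z/n\Z)^2$. The form $H$ does not represent $1$.

For $n=2$ this contradicts \cite[Proposition 4]{Lauter}. So let $n=4$ and $t^2-4q=-3$. Write $H=\mat c\alpha{\bar\alpha}{c'}$ with $c$ minimal. Every complex number is within $1/\sqrt3$ of $R_t$, so we may assume $\alpha\bar\alpha\le c^2/3$. Then $\frac23c^2\le4$, and $c=2$. Now $\alpha\bar\alpha=2c'-4$ is even and at most $4/3$, so $H={\rm diag}(2,2)$. This gives $D(P)\simeq(\Z/2\Z)^4$, a contradiction. Theorem \ref{zeta} is proved. $\square$

\subsection{Proof of Theorem \ref{all}}

By Fact 3.6 we may assume $k\ge2$. Note that $\delta$ never equals $\delta_2$, $\delta_3$, $\delta_4$ or $\sqrt3-1$.

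\head{Fact 4.1} We have $(m-1)^2-4q\in\cE$ only for $q=3,5,9$. Indeed $4q-(m-1)^2\ge2m-1$, so only $q\le11$ need be checked.

\head{Fact 4.2} Suppose $p\nmid m$ and $p\mid m-2$. Then a reducible ordinary cubic with positive roots satisfies (H) if any two of its roots have mean at least $m-2$.

Indeed, $q$ is odd and not a square. It is not prime, since $0<m-2<p$ in that case, and it is not $27$. So $q\ge125$ and $m\ge22$. Any two roots then satisfy
$$x_1^2-x_1x_2+x_2^2\ \ge\ \tfrac12(x_1^2+x_2^2)\ \ge\ (m-2)^2\ \ge\ \tfrac34(m+1)^2\ >\ 3q,$$
and Fact 3.5 applies.

\begin{lem}\label{list}
Let $G$ be the polynomial attached to a curve with $|a(C)|=3m-k$.
\begin{enumerate}
\item[(a)] If $k=3$ and $\delta<\delta_3$, then $G=(u-1)^3$, $u^2(u-3)$ or $(u-1)(u^2-2u-1)$.
\item[(b)] If $k=4$ and $\delta<\delta_4$, then $G=u(u^2-4u+b)$ with $b\in\{0,2,3,4\}$.
\end{enumerate}
\end{lem}
{\bf Proof:} (a) The number $-\delta_3$ is the least root of $u^3-3u^2+1$, so $G(-\delta_3)<0$ gives $c-1<b\delta_3$. The roots of $G$ exceed $-0.54$ and have sum $3$. According as none, one or two are negative, $|c|$ is at most $1$, $0.54\cdot1.77^2$ or $0.54^2\cdot4.08$. Hence $|c|\le1$.

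If $c=0$, then $-1\le b\le2$, and Fact 3.2 leaves only $b=0$. If $c=1$, then $b\ge1$. For $b\ge2$ we would have $G\ge u(u-1)(u-2)+1>0$ on $u\ge0$, so $b=1$. If $c=-1$, then $b\ge-3$, so $G\le u^3-(3u^2+3u+1)<0$ on $u\le0$. The roots are then positive, with sum $3$ and product $1$, so they all equal $1$.

(b) The number $-\delta_4$ is the least root of $u^3-4u^2+3u+1$, so $c-1<(b-3)\delta_4$. If $c>0$, then $c\le0.25\cdot2.125^2$. So $c=1$ and $b\ge4$, and $G\ge u(u-2)^2+1$ has no positive root, which is absurd.

If $c<0$, the roots are positive, since two negative roots would give $|c|<1$. Then $|c|\le(4/3)^3$ and $3|c|^{2/3}\le b\le16/3$. The pairs $(b,c)=(3,-1)$ and $(5,-1)$ give negative discriminants. The other two pairs give $(u-1)(u^2-3u+1)$ and $(u-1)^2(u-2)$, which Fact 3.2 excludes.

So $c=0$ and $-1\le b\le4$. Fact 3.2 excludes $b=\pm1$. $\square$

\subsubsection{$k\ge5$}

For $k\ge6$, write $3m-k=3t+j$ with $|j|\le1$, and consider these pairs of irreducible cubics $f$:
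$$\begin{array}{lll}
j=-1: & y^3+y^2-2y-1, & y^3+y^2-3y-1;\\
j=0: & y^3-3y+1, & y^3-3y-1;\\
j=1: & y^3-y^2-2y+1, & y^3-y^2-3y+1.
\end{array}$$
If $j\le0$, their roots lie in $(-2.2,2)$ and $0\le t\le m-2$. If $j=1$, their roots lie in $(-2,2.2)$ and $0\le t\le m-3$. The two members of a pair have no common zero modulo any prime. So one of them makes $f(x-t)$ ordinary, and Proposition \ref{irred} realizes it.

For $k=5$, take $G=u^3-5u^2+6u-1$, whose roots lie in $(0,4)$. If $p\nmid G(m)$, use Proposition \ref{irred}. Otherwise $p\ge7$, because $G$ has no zero modulo $2$, $3$ or $5$. Also $p\nmid(m-1)(m-3)$, because $G(1)=1$ and $G(3)=-1$. Then $[m-1,m-1,m-3]$ is realized, by Fact 4.1 and Proposition \ref{double}(b).

\subsubsection{$k=4$}

Suppose first that $p\nmid m$, so $q\ge5$. If $p\nmid m-2$, then Proposition \ref{double}(b) realizes $[m-2,m-2,m]$, since $4q-(m-2)^2\ge12$. If $p\mid m-2$, then Theorem \ref{zeta} and Fact 4.2 realize $[m,m-1,m-3]$.

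Now let $p\mid m$. If $\delta>\delta_4$, Proposition \ref{irred} realizes $G=u^3-4u^2+3u+1$. If $\delta<\delta_4$ and $q$ is not a square, then $q>3$. By Lemma \ref{list} the type of a curve would have the root $m$, contrary to Fact 3.4.

If $q$ is an odd square, a curve of type $m$ has Frobenius $-\sqrt q$, so its $2$-torsion is rational. Proposition \ref{double}(a) realizes $[m-2,m-2,m]$.

Let $q>16$ be an even square, and apply Lemma \ref{list}(b). The cases $b=0$ and $b=4$ give the roots $m-4$ and $m-2$, which Fact 3.4 excludes. Fact 3.3 excludes $b=3$. For $b=2$, the roots $m-2\pm\sqrt2$ have $2$-adic valuation $1/2$. This gives an abelian surface with the slope $1/(2e)$, which is impossible.

Over $\F_4$, the curve $y^4+y=x^3+1$ has $13$ points, so $k=4$ occurs.

Over $\F_{16}$, the curve $y^2+y=cx^3$ has type $-8$ if $c$ is a nonzero cube, and type $4$ if $c$ is not a cube. Take distinct nonzero cubes $c_1,c_2$ and an element $\gamma$ of absolute trace $1$. The nonzero cubes are the fifth roots of unity, and no three of them sum to zero. So $c_1+c_2$ is not a cube. The fibre product of the two curves $y^2+y=c_ix^3+\gamma$ over the $x$-line therefore has type $[8,8,4]$, and $k=4$ occurs.

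\subsubsection{$k=3$}

If $p\nmid m-1$ and $q\ne3,5,9$, Proposition \ref{cube} realizes $[m-1,m-1,m-1]$. If $p$ is odd and divides $m-1$, or if $q=5$, Proposition \ref{double}(c) realizes $[m,m,m-3]$. For $q=3$ there is a curve with $10$ points \cite[\S4.1.1]{Lauter}.

For $q=9$ the curve would have $25$ points, too many for a hyperelliptic curve. A smooth plane quartic over $\F_9$ has at most $2(q+3)=24$ points if it is Frobenius classical \cite{SV}. It has exactly $4(q-2)=28$ points if it is not \cite{HV}. So there is no such curve.

There remains the case where $p=2$ and $m$ is odd; here $q$ is not a square. If $\delta>\delta_3$, as for $q=8$, Proposition \ref{irred} realizes $G=u^3-3u^2+1$.

For $q=32$, there are elliptic curves of types $11$ and $8$ \cite{Wat}. Frobenius has the same irreducible characteristic polynomial on their $3$-torsion. Since the norm $\F_9^*\to\F_3^*$ is onto, there is an isomorphism between these modules with either multiplier. Gluing with $H=\mat2112$, as in Proposition \ref{double}(c), realizes $[11,11,8]$.

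Finally let $\delta<\delta_3$ and $q>32$. By Lemma \ref{list}, the type has the even root $m-1$ or $m-3$. Fact 3.4 then forces $m-1=q^{1/3}t_0$ with $t_0$ odd. But this gives
$$8\sqrt q>4q-(m-1)^2=q^{2/3}(4q^{1/3}-t_0^2)\ge7q^{2/3},$$
which is false.

\subsubsection{$k=2$}

By Fact 3.6 we may assume $d\ne-3,-11$. If $p\nmid m(m-2)$, Proposition \ref{double}(b) realizes $[m,m,m-2]$.

Suppose $p\nmid m$ and $p\mid m-2$. If $\delta>\sqrt3-1$, then $G=u(u^2-2u-2)$ gives an ordinary type, since $G(m)\equiv-4\pmod p$ and $p$ is odd. Theorem \ref{zeta} and Fact 4.2 realize it. If $\delta<\sqrt3-1$, the only candidate is $[m,m,m-2]$, which Fact 3.4 excludes.

Suppose $p\mid m$. If $\delta>\delta_2$, Proposition \ref{irred} realizes $G=u^3-2u^2-u+1$. If $\delta<\delta_2$, then $q>3$ and every candidate has the root $m$. For non-square $q$ this contradicts Fact 3.4. For square $q$ the only candidate is $[m,m,m-2]$. It is excluded by Fact 3.3 if $q$ is odd, by Fact 3.4 if $q>4$ is even, and by Fact 3.6 if $q=4$. Theorem \ref{all} is proved. $\square$

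\subsection{Proof of Theorem \ref{onesign}}

By Theorem \ref{all}, it is enough to rule out $a(C)=-(3m-3)$. Write $q=r^2$. Since $\delta=0$, Lemma \ref{list} gives $G=u^2(u-3)$ or $(u-1)^3$. The first is excluded by Fact 3.3 if $p\ne3$, and by Fact 3.4 if $p=3$. So $\Jac C$ is ordinary, and $F+V=2r-1$ on its lattice $T$.

Put $F_0=F-r$ and $V_0=V-r$. Then
$$F_0+V_0=-1,\qquad F_0V_0=r,\qquad F_0^2=-F.$$
The endomorphisms $F_0$ and $F$ determine the same CM type. So $(T,F_0)$, with the same form, is a unimodular lattice over $\F_r$. The corresponding variety and its quadratic twist both become, over $\F_q$, the quadratic twist of $\Jac C$. One of the two is a Jacobian, so Fact 3.1 shows that $C$ is hyperelliptic.

On the $2$-torsion of $\Jac C$ we have $F^2+F+1=0$. Thus $F$ has order $3$ there and fixes no nonzero point. The symmetric group on the eight Weierstrass points acts faithfully on the $2$-torsion, so Frobenius permutes these points with order $3$. It therefore fixes two of them. Their difference is a rational point of order $2$, a contradiction. $\square$

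\subsection{Proof of Theorem \ref{bothsigns}}

Let $q$ be odd and large, let $\chi$ be the quadratic character of $\F_q$, and fix a non-square $\nu$. Write $E_{\mu,\rho}$ for the curve $y^2=x(x^2+\mu x+\rho)$. We first construct curves of genus $3$ for which the twist is given by the value of a cubic polynomial. We then show that too many cubics arise for the twist to be always the wrong one.

\subsubsection{A family of curves}

\begin{prop}\label{family}
Let $X$ be a curve of genus $2$ over $\F_q$ whose Jacobian has a rational point of order $2$. There are $\rho\in\{1,\nu\}$ and a cubic $g_X\in\F_q[\mu]$ with the following property. For each $\mu\in\F_q$ with $g_X(\mu)\ne0$ and $\mu^2\ne4\rho$, there is a curve $C$ of genus $3$ with
$$a(C)=a(X)+\chi(g_X(\mu))\,a(E_{\mu,\rho}).$$
The number of curves $X$ with given $\rho$ and given roots of $g_X$ is bounded by an absolute constant.
\end{prop}
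{\bf Proof:} Write $X$ as $y^2=w(x)f(x)$, with $\deg w=2$ and $\deg f=4$. Let $r_1,r_2$ be the roots of $w$. By moving a constant from $f$ to $w$, we may assume that $\rho=f(r_1)f(r_2)$ is $1$ or $\nu$.

Consider the symmetric polynomials $B(x,x')$, of degree at most $2$ in each variable, with $B(x,x)=f(x)$. They form a line $B_0+\lambda(x-x')^2$, on which we use the coordinate $\mu=2B(r_1,r_2)$. Let $g_X(\mu)$ be the determinant of the $3\times3$ matrix of coefficients of $B$. The matrix of $(x-x')^2$ has determinant $2$, so $g_X$ has degree $3$.

Fix $\mu$ as in the statement and put $c=-g_X(\mu)$. Nondegenerate ternary forms over $\F_q$ are classified by their determinants modulo squares. So there is a basis $v_0,v_1,v_2$ of the polynomials of degree at most $2$ such that
$$cB(x,x')=v_1(x)v_1(x')-\tfrac12\bigl(v_0(x)v_2(x')+v_2(x)v_0(x')\bigr).$$
In particular $cf=v_1^2-v_0v_2$. The equation
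$$Q(x,z)=v_0(x)z^2-2v_1(x)z+v_2(x)=0$$
is thus a model of the genus $1$ curve $\Gamma:y^2=cf(x)$, and $z$ has degree $2$ on $\Gamma$. Let $Y\to\Gamma$ be the double cover given by $\sqrt{cw(x)}$. As a cover of the $x$-line, $Y$ has three intermediate curves: $\Gamma$, $X$ and a conic. Hence the quotient $Z_Y/Z_\Gamma$ of zeta functions is the numerator of $Z_X$.

Let $x_1,x_2$ be the roots of $Q$ over $\F_q(z)$, and let $\eta_i^2=cw(x_i)$. The Galois group of $\F_q(z)$ acts on the square with vertices $\pm\eta_1,\pm\eta_2$. The vertices correspond to $Y$, and the diagonals to $\Gamma$. Let $C$ and $E$ be the smooth covers of the $z$-line that correspond to the edges and to the pairs of opposite edges. For permutation characters of the dihedral group,
$$\text{vertices}-\text{diagonals}=\text{edges}-\text{pairs of opposite edges},$$
as both sides are the irreducible character of degree $2$. Therefore $Z_C/Z_E=Z_Y/Z_\Gamma$.

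The cover $E$ is given by $\eta_1\eta_2$. So its equation is $y^2=P_1(z)P_2(z)$, where $P_i=Q(r_i,z)$. Write $P_i=a_iz^2+b_iz+c_i$. The discriminants and the joint invariant of these quadratics are
$$D_i=4cf(r_i),\qquad J=b_1b_2-2a_1c_2-2a_2c_1=2c\mu.$$
Their resultant is $(J^2-D_1D_2)/4=c^2(\mu^2-4\rho)\ne0$, so $E$ has genus $1$.

With $W=P_1'P_2-P_1P_2'$, we have the classical identity
$$W^2=D_2P_1^2-2JP_1P_2+D_1P_2^2.$$
It shows that $\bigl(W^2/y^2,\ W(D_2P_1^2-D_1P_2^2)/y^3\bigr)$ is a nonconstant map from $E$ to the curve
$$y^2=x\bigl((x+2J)^2-4D_1D_2\bigr).$$
The map is symmetric in $r_1,r_2$, so it is defined over $\F_q$. Its target is $2$-isogenous to
$$y^2=x(x^2-2Jx+D_1D_2)=x(x^2-4c\mu x+16c^2\rho),$$
which is the quadratic twist of $E_{\mu,\rho}$ by $-c=g_X(\mu)$. The formula for $Z_C$ now shows that $C$ is absolutely irreducible of genus $3$, with the stated value of $a(C)$.

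For the last assertion, let $e_1,\dots,e_4$ be the roots of $f$, and put $z_i=(e_i-r_1)/(e_i-r_2)$. A factorization $f=f_1f_2$ into quadratics over $\overline{\F}_q$ gives the degenerate form $B=\frac12(f_1(x)f_2(x')+f_2(x)f_1(x'))$, and so a root $\mu$ of $g_X$. If $f_1$ has the roots $e_1,e_2$, this root satisfies
$$\frac{\mu^2}{\rho}-2=\frac{z_1z_2}{z_3z_4}+\frac{z_3z_4}{z_1z_2}.$$
So $\rho$ and the roots of $g_X$ leave boundedly many choices for the three ratios of this kind. Their products and quotients are the $(z_i/z_j)^2$. Geometrically $X$ is branched over $0,\infty,z_1,\dots,z_4$, and a curve of genus $2$ has boundedly many twists. $\square$

\subsubsection{Counting curves of genus two}

\begin{lem}\label{count}
Let $a'\ne0$ be an integer with $\kappa=2\sqrt q-|a'|/2\ge q^{1/4}$. There are $\gg_\varepsilon\kappa^4q^{1/2-\varepsilon}$ curves $X$ of genus $2$ over $\F_q$ with $a(X)=a'$ whose Jacobian has an even number of points.
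\end{lem}
{\bf Proof:} Consider $h=x^2-a'x+b$, where $b$ is even and prime to $p$, and $\Delta=a'^2-4b$ lies in $[\kappa^2/4,\kappa^2]$. Discard the $O(\kappa)$ values of $b$ for which $\Delta$ is a square. Discard also those for which (H) fails; by Fact 3.5 there are at most three. There remain $\gg\kappa^2$ polynomials.

Their roots satisfy $2\sqrt q-|x_i|\ge\kappa/2$. So they are types of absolutely simple ordinary surfaces, and $\prod(q+1+x_i)$ is even. Every principally polarized surface of such a type is the Jacobian of a curve over $\F_q$ (see \cite{HNR}). It suffices to find $\gg_\varepsilon\kappa^2q^{1/2-\varepsilon}$ of them for each $h$. We count by class groups, as in \cite{HoweVar}.

By Lemma \ref{cmtype}, $R$ is a unimodular lattice. Let $\mathfrak a$ be an invertible $R$-ideal with $\mathfrak a\bar{\mathfrak a}=\gamma R$, where $\gamma$ is totally positive. Then $\mathfrak a$ is a unimodular lattice under $\Tr(x\bar y/\gamma\xi)$. These ideals include the kernel of the norm from $\Pic R$ to the narrow class group of $R^+$. So they give at least $\#\Pic R/(4\,\#\Pic R^+)$ non-isomorphic surfaces.

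For orders $O$ of bounded degree, the class number times the regulator is $|\disc O|^{1/2+o(1)}$. This follows from the Brauer-Siegel theorem and the class number formula for orders. The regulator of $R$ is at most twice that of $R^+$, and
$$\frac{\disc R}{\disc R^+}=\Delta\,(4q-x_1^2)(4q-x_2^2)\ge\tfrac14\kappa^4q.$$
Both discriminants are bounded by a fixed power of $q$, so the required bound follows. $\square$

\subsubsection{End of the proof}

Let $|a|\le3m-q^{1/4+\varepsilon}$, and suppose that no curve of genus $3$ has $a(C)=a$. At least three consecutive terms of the progression $t\equiv q+1\pmod4$ satisfy $|t-a/3|\le6$. Choose one with $p\nmid t$ and $t\ne a$. For large $q$ we have $4q-t^2\ge\sqrt q$.

Since $4\mid q+1+t$, both $R_t$ and $\Z[(F-1)/2]$ are orders in $K_t$. By Siegel's theorem, each is the endomorphism ring of at least $q^{1/5}$ elliptic curves of type $t$ with distinct $j$-invariants. Write such a curve as $y^2=x(x^2+A_1x+A_2)$. It has one rational point of order $2$ in the first case and three in the second. Accordingly, $A_1^2-4A_2$ is a non-square or a square.

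The isogenous curve $y^2=x(x^2-2A_1x+A_1^2-4A_2)$ is a quadratic twist of some $E_{\mu,\nu}$ in the first case, and of some $E_{\mu,1}$ in the second. In each case $\mu$ determines the original $j$-invariant. So for each $\rho\in\{1,\nu\}$ there is a set $S_\rho\subset\F_q$ such that
$$\#S_\rho\ge q^{1/5},\qquad a(E_{\mu,\rho})=\sigma_\mu t\quad\text{with }\sigma_\mu=\pm1\quad(\mu\in S_\rho).$$

Lemma \ref{count}, with $a'=a-t$, gives $\gg_\varepsilon q^{3/2+3\varepsilon}$ curves $X$. For each of them, Proposition \ref{family} and our assumption show that $\sigma_\mu\chi(g_X(\mu))\ne1$ for all $\mu\in S_\rho$. Hence, for one of the two sets $S=S_\rho$, there are $\gg_\varepsilon q^{3/2+3\varepsilon}$ monic cubics $g$ with
\begin{equation}\label{bias}
\Bigl|\sum_{\mu\in S}\sigma_\mu\chi(g(\mu))\Bigr|\ge\#S-3.
\end{equation}

Raise the left side to the $16$th power and sum over all monic cubics. Consider a tuple $(\mu_1,\dots,\mu_{16})$ in which some value occurs an odd number of times. Then $g\mapsto\prod_j\chi(g(\mu_j))$ is a nontrivial Dirichlet character of the polynomial ring over $\F_q$. By Weil's theorem, its $L$-function is a polynomial of degree at most $15$ whose inverse roots have absolute value at most $\sqrt q$. The sum over monic cubics is the coefficient of degree $3$ of this polynomial, so it is $O(q^{3/2})$.

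The other tuples number $O((\#S)^8)$, and each contributes at most $q^3$. The number of $g$ satisfying (\ref{bias}) is therefore
$$\ll q^3(\#S)^{-8}+q^{3/2}\ll q^{3/2}.$$
For large $q$ this is a contradiction. $\square$

\end{document}
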